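# Weyl's law and Witten's spectral gap on strata with arbitrary adapted metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Álvarez López, Calaza and Franco studied the maximal and minimal Hodge Laplacians on a stratum of a compact stratified space. For general adapted metrics with all exponents at most one, they showed that the spectrum is discrete, with $\lambda_k\gtrsim k^\theta$ for some $\theta>0$. We remove the restriction on the exponents and prove the exact Weyl law in every degree. No Witt condition and no bounds on derivatives of the metric are needed, and we show that no remainder estimate is possible in this class. For all exponents we also prove a spectral gap for the Witten Laplacian and Morse–Bott inequalities.

## 1. Introduction

### 1.1. Setting and previous results

A *quasi-isometry* is a diffeomorphism under which two Riemannian metrics are uniformly comparable. Let $M$ be an $n$-dimensional stratum of a compact Thom–Mather stratified space. If $g$ is a *general adapted metric* on $M$ in the sense of [ACF], then every point of $\overline M$ has a chart in which $(M,g)$ is quasi-isometric to

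$$
(-\varepsilon,\varepsilon)^m\times\prod_{i=1}^a\big((0,\varepsilon)\times N_i\big),\qquad |dy|^2+\sum_i\big(d\rho_i^2+\rho_i^{2u_i}g_i\big).\tag{1.1}
$$

Here $u_i>0$, and the $(N_i,g_i)$ are strata of the same kind and of smaller depth. The metric is *good* if $u_i\le1$ at every step of this induction.

Let $\Delta_{\max/\min}$ be the Laplacians of the maximal and minimal closed extensions of $d$ in $L^2$ [BL], and let $\beta^r$ be the corresponding Betti numbers. The closest previous results are these.

* For good metrics, [ACF, Theorem 1.1] states that $\Delta_{\max/\min}$ has discrete spectrum and that $\liminf\lambda_kk^{-\theta}>0$ for some $\theta>0$. For discreteness in the conic case (all $u_i=1$), see also [C1, C2, ALMP, AC].
* For conic metrics of a precise asymptotic form, there are full trace expansions, and hence Weyl laws. See Cheeger [C2] and Mazzeo–Vertman [MV]. In arbitrary depth, under a spectral Witt condition, see Hartmann–Lesch–Vertman [HLV] and Albin–Gell-Redman [AG].
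* Gell-Redman and Swoboda [GS] proved Weyl's law on forms for polyhomogeneous metrics of depth one with $u\ge3$, under the Witt condition.
* Ji, Mazzeo, Müller and Vasy [JMMV] proved Weyl's law on functions for the Weil–Petersson metric, which has crossing horns with $u=3$.
* Morse inequalities for good metrics are stated in [ACF, Theorem 1.2]. For conic metrics, Witten's complex of small eigenvalues was constructed by Ludwig [Lu], and by Jayasinghe–Quan–Yu [JQY] for flat Morse–Bott functions and all mezzoperversities.

The open problems in [ACF, §1.8] include removing goodness, treating Morse–Bott functions, and proving a spectral gap $(C_1e^{-C_2s},C_3s)$ for the Witten Laplacian. We address all three. Unless otherwise stated, our results hold for both the maximal and the minimal extension.

### 1.2. Weyl's law

Put $c_n=(4\pi)^{-n/2}/\Gamma(1+n/2)$. Let $\mathcal N_r(\lambda)$ count the eigenvalues $\le\lambda$ on $r$-forms.

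**Theorem A.** *Let $M$ be a stratum of a compact stratified space, with any general adapted metric. Then $\Delta_{\max/\min}$ has discrete spectrum, and*

$$
\mathcal N_r(\lambda)\sim\binom nr c_n\operatorname{vol}(M)\,\lambda^{n/2}\qquad(\lambda\to\infty).\tag{1.2}
$$

*More generally, for an orthonormal eigenbasis $(\omega_j)$ in degree $r$ and any bounded measurable function $\varphi$,*

$$
\lambda^{-n/2}\sum_{\lambda_j\le\lambda}\int_M\varphi|\omega_j|^2\longrightarrow\binom nr c_n\int_M\varphi .\tag{1.3}
$$

Thus the optimal exponent in [ACF] is $\theta=2/n$. Proposition 6 shows that the error $o(\lambda^{n/2})$ in (1.2) cannot be improved in this class.

Theorem A follows from a stability theorem. Call a Riemannian $n$-manifold *Weyl* if it has finite volume and, for both extensions and every $r$,

$$
(4\pi t)^{n/2}\operatorname{tr}e^{-t\Delta_r}(x,x)\longrightarrow\binom nr\quad\text{in }L^1(M)\text{ as }t\downarrow0.\tag{1.4}
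$$

A Weyl manifold has discrete spectrum. It satisfies (1.2) and (1.3) by Karamata's Tauberian theorem.

A *cutoff* is a smooth $[0,1]$-valued function with bounded differential. A *patch* between $M$ and $M'$ consists of a quasi-isometry identifying open sets $U\subset M$ and $U'\subset M'$, together with a cutoff $\psi$ on $U$ whose support is closed in both $M$ and $M'$. The *core* of the patch is $\{\psi=1\}$.

**Theorem B.** *A Riemannian manifold $M$ is Weyl in each of the following cases.*

1. *$M$ is a product of Weyl manifolds.*
2. *$M$ has a finite Riemannian covering that is Weyl.*
3. *There are finitely many patches between $M$ and Weyl manifolds $M_j$, and cutoffs $\chi_j$ on $M$ supported in their cores, with $\sum\chi_j^2=1$. In particular, being Weyl is invariant under quasi-isometry.*
4. *$M=I\times N_1\times\dots\times N_k$, with metric $d\rho^2+\sum\phi_i(\rho)^2g_i$. Here $I$ is a bounded open interval, $(N_i,g_i)$ is Weyl of dimension $n_i$, and the $\phi_i$ are smooth, positive and bounded. We require that $I$ can be cut into finitely many intervals on which all the functions*

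$$
\phi_i\qquad\text{and}\qquad w_{\mathbf r}=\prod_i\phi_i^{\,n_i-2r_i}\quad(0\le r_i\le n_i)
$$

*are monotone.*

For $k=1$, case 4 allows any bounded monotone warping function, such as $e^{-1/\rho}$. Theorem B therefore covers many metrics that are not adapted. It also gives Weyl's law on forms for the Weil–Petersson metric in every genus (Corollary 5).

### 1.3. Witten's perturbation

Let $(M,g)$ be as in Theorem A. Its metric completion $\widehat M$ is a compact stratified space for which $g$ is again general adapted [ACF, §1.3]. Let $f\in C^\infty(M)$ have bounded differential, and let $\Delta_{sf}$ be the Laplacian of $d+s\,df\wedge$ [W].

Call $x\in\widehat M$ *regular* if it has an open neighbourhood $O$ such that $M\cap O$ carries a metric $g'$ uniformly comparable to $g$ and a complete vector field $X$ satisfying

$$
|X|\text{ and }|\mathcal L_Xg'|\text{ are bounded},\qquad Xf\ge1\text{ near }x.
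$$

There are two simple sufficient conditions.

* If $\partial f/\partial y_1\ge c>0$ in a chart (1.1) at $x$, then $x$ is regular. Take $X=\theta(y_1)\partial_{y_1}$ with $\theta$ compactly supported.
* If $f$ has bounded Hessian and complete gradient, then every $x$ with $\liminf_{y\to x}|df(y)|>0$ is regular. Take $O=\widehat M$ and a multiple of $\nabla f$.

A *model* is a Riemannian manifold $(E,g_E)$, possibly disconnected, with a smooth function $F$ such that:

* $\nabla F$ is complete and $\operatorname{Hess}F$ is bounded;
* there is a complete vector field $Z$ with $\mathcal L_Zg_E$ bounded and $ZF=2F$.

On a model, put $\rho=|dF|$. We call $f$ *Morse–Bott with model $(E,F)$* if there are an open set $O\subset\widehat M$ and a quasi-isometry $M\cap O\cong\{\rho<\varepsilon\}\subset E$ such that:

* $df=dF$ under this identification;
* $\rho$ extends to a proper continuous map $O\to[0,\varepsilon)$;
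* every point of $\widehat M$ outside $\Sigma=\rho^{-1}(0)\subset O$ is regular.

Cone bundles, flat or not, give models. Let $Y$ carry nonnegative symmetric tensors $h_0,\dots,h_a$ with positive definite sum, and Euclidean bundles $V_\pm$ with metric connections. For $u_i>0$ and signs $\sigma_i$, equip $E=(V_+\oplus V_-)\times\mathbb R_+^a$ with

$$
g_E=h_0+|\nabla v_+|^2+|\nabla v_-|^2+\sum_i(d\rho_i^2+\rho_i^{2u_i}h_i),\qquad 2F=|v_+|^2-|v_-|^2+\sum_i\sigma_i\rho_i^2 .
$$

Take $Z$ to be the Euler field. The flows of $Z$ and $\nabla F$ multiply each summand of $g_E$ by an exponential in time, so $(E,F)$ is a model.

We call this a *product model* if the $V_\pm$ are trivial with trivial connections and $Y=B\times\prod N_i$, where $(B,h_0)$ and $(N_i,h_i)$ are strata as in Theorem A. When $B$ is a point, these are the local models of the rel-Morse functions of [ACF].

**Theorem C.** *Let $g$ be any general adapted metric, and let $f$ be Morse–Bott with model $(E,F)$.*

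**(a)** *The $L^2$ cohomology of $d+dF\wedge$ on $E$ has finite dimension $\nu^r$ in each degree $r$. There are $c>0$ and $\gamma\le1$ such that, for large $s$, $\Delta_{sf}$ has exactly $\nu^r$ eigenvalues in $[0,e^{-cs}]$ on $r$-forms, and all its other eigenvalues are at least $cs^\gamma$. Moreover,*

$$
\sum_r(\nu^r-\beta^r(M))z^r=(1+z)Q(z),
$$

*where $Q$ is a polynomial with nonnegative integer coefficients.*

**(b)** *Suppose $E$ is a finite disjoint union of product models. Then one can take $\gamma=0$. Each product model contributes*

$$
z^{\operatorname{rank}V_-}\Big(\sum_r\beta^r(B)z^r\Big)\prod_{\sigma_i=1}\Big(\sum_{r\in R_i}\beta^r(N_i)z^r\Big)\prod_{\sigma_i=-1}\Big(\sum_{r\notin R_i}\beta^r(N_i)z^{r+1}\Big)
$$

*to $\sum\nu^rz^r$. Here, with $n_i=\dim N_i$,*

$$
R_i^{\max}=\{r:(n_i-2r)u_i>-1\},\qquad R_i^{\min}=\{r:(n_i-2r)u_i\ge1\}.
$$

**(c)** *If, in addition, every $B$ is a point, one can take*

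$$
\gamma=\min\big(\{1\}\cup\{u_i:n_i\ge1\}\big),
$$

*where $i$ runs over the cone factors of all the models. Suppose $\gamma<1$ is attained in a model with $F\ge0$. Then, for the maximal extension, the $(\nu^0+1)$-st eigenvalue on functions lies between $cs^\gamma$ and $Cs^\gamma$.*

Thus the linear gap proposed in [ACF] holds when the exponents at the critical points are at least one, but fails in general. For a counterexample, take $d\rho^2+(\sin\rho)^{2u}d\theta^2$ on $(0,\pi)\times S^1$ with $u<1$. Let $f=f(\rho)$ satisfy $f'>0$, with $f'=\rho$ near $0$ and $f'=\pi-\rho$ near $\pi$. By (c), there is an eigenvalue of order $s^u$.

**The regularity hypothesis.** For rel-Morse functions, the numbers in (b) are those of [ACF, Theorem 1.2]. That theorem assumes no regularity condition at points where $|df|$ is bounded below, and as stated it needs one.

To see this, take a double cover of the round sphere branched at six points other than the poles, and remove the ramification points. Pull back the metric and the height function. The metric is conic, the Hessian is bounded, and the only rel-critical points are two maxima and two minima. Hence $\nu^1=0$, whereas $\beta^1_{\max}=4$. The ramification points are saddles that $|df|$ does not detect.

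Theorem C gives the corrected inequalities, for all exponents. We use none of the analytic results of [ACF].

## 2. Three lemmas

All forms are real. For smooth $F$, let $d_F$ be the maximal extension of $d+dF\wedge$, and let $\Delta_F$ be its Laplacian. Its quadratic form is

$$
q_F(\omega)=\|d_F\omega\|^2+\|d_F^*\omega\|^2 .
$$

We omit $F$ when it is zero or understood. Write $P(\Lambda)=\mathbf 1_{[0,\Lambda]}(\Delta_F)$, and let $\mathcal N(\Lambda)$ be its rank when $F=0$.

**We give the proofs for the maximal extension.** The Hodge star conjugates $\Delta_{F,\min}$ in degree $r$ to $\Delta_{-F,\max}$ in degree $n-r$, with coefficients in the orientation line bundle. That bundle is flat and Euclidean, and is natural under products and local diffeomorphisms. Our proofs apply verbatim with these coefficients, which gives the statements for the minimal extension.

If $\chi$ is smooth and bounded, with bounded differential, then multiplication by $\chi$ preserves $\operatorname{Dom}d_F$ and hence $\operatorname{Dom}d_F^*$. Moreover,

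$$
q_F(\chi\omega)^{1/2}\le q_F(\omega)^{1/2}+\big\||d\chi|\,\omega\big\|.\tag{2.1}
$$

The operator $K=d_F^*\Delta_F^{-1}(1-P(\Lambda))$ maps into $\operatorname{Dom}d_F$ and satisfies

$$
1=P(\Lambda)+d_FK+Kd_F\ \text{ on }\operatorname{Dom}d_F,\qquad\|K\|\le\Lambda^{-1/2}.\tag{2.2}
$$

Conversely, suppose $\omega\in\operatorname{Dom}q_F$ and $\omega=d_FK\omega+Kd_F\omega$ for some operator $K$. Then

$$
\|\omega\|^2=\langle K\omega,d_F^*\omega\rangle+\langle Kd_F\omega,\omega\rangle .\tag{2.3}
$$

For bounded $K$, this gives $\|\omega\|^2\le2\|K\|^2q_F(\omega)$.

The form domain is not invariant under quasi-isometry, but the identity in (2.2) is. This principle underlies the use of homotopy operators in [C1]; compare also [D]. We need a localized version.

**Lemma 1 (comparison).** *Consider a patch between $M$ and $M'$, and functions $F,F'$ with $dF=dF'$ on $U$. If $\omega\in\operatorname{Dom}q_F$ is supported in the core, then for all $\Lambda>0$,*

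$$
\|\omega\|_M^2\le C\|P'(\Lambda)\omega\|_{M'}^2+C\Lambda^{-1}q_F(\omega).
$$

*The constant depends only on $n$ and the quasi-isometry constant.*

*Proof.* Let the two $L^2$ norms on $U$ agree up to a factor $A$. Multiplication by $\psi$, followed by extension by zero, maps each of the two maximal domains into the other. In particular, $\omega=\psi\omega\in\operatorname{Dom}d_{F'}$.

Apply (2.2) on $M'$. We have $\psi K'\omega\in\operatorname{Dom}d_F$, and on the core $\psi=1$ and $d\psi=0$. Thus, on the core,

$$
\omega=P'(\Lambda)\omega+d_F(\psi K'\omega)+K'd_F\omega .
$$

Pairing with $\omega$ in $L^2(M)$ gives

$$
\|\omega\|^2\le\|\omega\|\Big(A\|P'(\Lambda)\omega\|_{M'}+A^2\Lambda^{-1/2}\big(\|d_F^*\omega\|+\|d_F\omega\|\big)\Big).\qquad\square
$$

**Lemma 2 (separation of variables).** *Let $F=F_B+F_N$ on $B\times N$. Let $T$ be a bounded homogeneous operator on $L^2\Omega(N)$ that preserves $\operatorname{Dom}d_{F_N}$, and suppose the graded commutator $[d_{F_N},T]=T'$ is bounded. Let $T,T'$ act on forms on $B\times N$ with the Koszul sign rule. If $\omega$ and $d_F\omega$ are square integrable on $S\times N$ for every compact $S\subset B$, then $[d_F,T]\omega=T'\omega$ as distributions.*

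*Proof.* Conjugating by $e^{F_B}$, we may assume $F_B=0$. Work in coordinates on $B$ and mollify in those variables only. Then $\omega_\epsilon$ and $d_{F_N}\omega_\epsilon=(d_F\omega)_\epsilon-d_B\omega_\epsilon$ are smooth on $B$ with values in $L^2\Omega(N)$. So $\omega_\epsilon$ takes values in the maximal domain of $d_{F_N}$, and the identity holds for $\omega_\epsilon$. Let $\epsilon\to0$. $\square$

**Lemma 3 (monotone weights).** *Let $w>0$ be monotone on a bounded open interval $J$. Let $y$ be locally absolutely continuous, with $\int_Jw|y'|^2<\infty$. Then $y$ has a finite limit $\ell(y)$ at the end towards which $w$ increases, and*

$$
\int_Jw|y-\ell(y)|^2\le|J|^2\int_Jw|y'|^2 .
$$

*Proof.* Suppose $w$ is nondecreasing, and let $b$ be the right end. Then $y'$ is integrable near $b$, and

$$
w(\rho)|y(\rho)-\ell(y)|^2\le|J|\,w(\rho)\int_\rho^b|y'|^2\le|J|\int_Jw|y'|^2 .
$$

Integrate over $J$. $\square$

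## 3. Proof of Theorem B

### 3.1. A criterion

We use the standard locality of heat asymptotics. For any nonnegative self-adjoint extension of the Hodge Laplacian on $r$-forms, the heat kernel is smooth, and (1.4) holds uniformly on compact subsets. This follows from the closed case by finite propagation speed [CGT].

For a bounded measurable function $\chi$, put

$$
\Theta_M(\chi)=\limsup_{t\downarrow0}t^{n/2}\operatorname{Tr}(\chi e^{-t\Delta}\chi)
=\limsup_{t\downarrow0}t^{n/2}\int_M\chi^2\operatorname{tr}e^{-t\Delta}(x,x),
$$

where all degrees are included. If $M$ is Weyl, then $\Theta_M(\chi)=\pi^{-n/2}\int\chi^2$.

Fix cutoffs $\eta_l\to0$ pointwise, with $1-\eta_l$ compactly supported. Then $M$ is Weyl provided that

$$
\Theta_M(1)<\infty\qquad\text{and}\qquad\Theta_M(\eta_l)\to0.\tag{3.1}
$$

Indeed, the first condition gives finite volume by Fatou's lemma. The second upgrades locally uniform convergence to $L^1$ convergence.

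**Lemma 4.** *Suppose $\Theta_M(1)<\infty$. Let $\chi$ be a cutoff supported in the core of a patch between $M$ and $M'$. Then for every $L\ge1$,*

$$
\Theta_M(\chi)\le C\big(L^{n/2}\Theta_{M'}(\chi)+L^{-1}\Theta_M(1)\big).
$$

*The constant depends only on $n$ and the quasi-isometry constant.*

*Proof.* The hypothesis implies that $\Delta$ has an orthonormal eigenbasis $(\omega_j)$. By Lemma 1 and (2.1),

$$
\|\chi\omega_j\|^2\le C\|P'(L/t)\chi\omega_j\|_{M'}^2+CtL^{-1}\big(\lambda_j+\|d\chi\|_\infty^2\big).
$$

Restriction to $U$ followed by extension by zero is bounded from $L^2\Omega(M)$ to $L^2\Omega(M')$. Therefore

$$
\sum_j\|P'(L/t)\chi\omega_j\|_{M'}^2\le C\|P'(L/t)\chi\|_{\mathrm{HS}}^2\le Ce\operatorname{Tr}(\chi e^{-t\Delta'/L}\chi).
$$

Multiply the first inequality by $e^{-t\lambda_j}$, sum over $j$, and use $xe^{-x}\le e^{-x/2}$. This gives

$$
\operatorname{Tr}(\chi e^{-t\Delta}\chi)\le C\operatorname{Tr}(\chi e^{-t\Delta'/L}\chi)+CL^{-1}\big(1+t\|d\chi\|_\infty^2\big)\operatorname{Tr}e^{-t\Delta/2}.
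$$

Multiply by $t^{n/2}$ and let $t\downarrow0$. $\square$

### 3.2. Products, coverings and patches

*Case 1.* By Lemma 2, the tensor products of eigenprojections of the factors commute with $d$, so they reduce $d$ and $d^*$. On their ranges, $\Delta$ is the sum of the eigenvalues. The heat kernel is therefore the product of the heat kernels, and (1.4) follows.

*Case 2.* Let $\pi:\widetilde M\to M$ be the covering. Averaging over the fibres is an orthogonal projection commuting with $d$. Normalized pullback thus identifies the complex of $M$ with a reducing subcomplex for $\widetilde M$. Hence $\Theta_M(\chi)\le\Theta_{\widetilde M}(\pi^*\chi)$, which gives (3.1).

*Case 3.* Let $\lambda\ge1$ and $\omega\in\operatorname{ran}P(\lambda)$. Lemma 1 and (2.1) give

$$
\|\omega\|^2=\sum_j\|\chi_j\omega\|^2\le C\sum_j\|P_j(\Lambda)\chi_j\omega\|_{M_j}^2+C\lambda\Lambda^{-1}\|\omega\|^2 .
$$

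For $\Lambda=2C\lambda$, the map $\omega\mapsto(P_j(\Lambda)\chi_j\omega)_j$ is therefore injective. Thus

$$
\mathcal N_M(\lambda)\le\sum_j\mathcal N_{M_j}(2C\lambda)=O(\lambda^{n/2}),
$$

and $\Theta_M(1)<\infty$. By Lemma 4,

$$
\Theta_M(\eta_l)\le\sum_j\Theta_M(\chi_j\eta_l)\le CL^{n/2}\sum_j\int_{M_j}\chi_j^2\eta_l^2+CL^{-1}.
$$

Let $l\to\infty$ and then $L\to\infty$. This proves (3.1).

### 3.3. Warped cylinders

For case 4, we first prove

$$
\mathcal N_M(\lambda)\le C\big(1+|I|\sqrt\lambda\big)\lambda^{(n-1)/2}\qquad(\lambda\ge1),\tag{3.2}
$$

with a constant that also works for every subinterval of $I$.

**Decomposition into blocks.** We separate variables as in [C2, ACF]. The complex of $N_i$ is an orthogonal sum of elementary complexes of two types:

* the span of a homogeneous unit harmonic form, for which we put $\mu=0$;
* the span of two homogeneous unit eigenforms $e_0,e_1$ with $de_0=\mu e_1$ and $\mu>0$.

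Choose an elementary complex for each $N_i$, with parameter $\mu_i$. Let $e$ run over the at most $2^k$ products of basis elements. The corresponding *block* consists of the forms

$$
\omega=\sum_e\big(a_e(\rho)\,e+b_e(\rho)\,d\rho\wedge e\big),\qquad
\|\omega\|^2=\sum_e\int_I(a_e^2+b_e^2)w_e .
$$

Here $w_e=w_{\mathbf r}$ when $e$ has multidegree $\mathbf r$. The space $L^2\Omega(M)$ is the orthogonal sum of the blocks, and by Lemma 2 they reduce $d$. On a block,

$$
d\omega=\sum_ea_e'\,d\rho\wedge e+D\omega,\qquad
d^*\omega=-\sum_ew_e^{-1}(w_eb_e)'\,e+D^*\omega,\tag{3.3}
$$

where $D$ acts pointwise in $\rho$ with norm at most $\sum_i\mu_i/\phi_i(\rho)$. In particular, the coefficients of an element of $\operatorname{Dom}q$ belong to $H^1_{\rm loc}(I)$.

If $\mu_i>0$, define $K_i$ on the $i$-th factor by $e_1\mapsto e_0/\mu_i$ and $e_0\mapsto0$. On the block, $dK_i+K_id=1$. The pointwise norm of $K_i$ is the bounded function $\phi_i(\rho)/\mu_i$.

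Put $L=2\sqrt\lambda$. If $\mu_i\ge L\sup\phi_i$ for some $i$, then (2.3) gives $q(\omega)\ge2\lambda\|\omega\|^2$ on the block. Since the $N_i$ are Weyl, at most $C\lambda^{(n-1)/2}$ blocks remain. It suffices to show that each contributes at most $C(1+|I|L)$ to $\mathcal N_M(\lambda)$.

**Counting in one block.** Cut $I$ into at most $C(1+|I|L)$ intervals $J$ of length at most $1/(3kL)$. By piecewise monotonicity, we can arrange that on each $J$ all the $w_e$ are monotone and none of the functions $\mu_i/\phi_i-L$ changes sign.

Restrict to those $\omega\in\operatorname{Dom}q$ whose coefficients vanish at the cut points. Then $\omega_J=\mathbf 1_J\omega$ belongs to $\operatorname{Dom}q$. To see this, approximate $\mathbf 1_J$ by cutoffs that vary only near the cut points, and use Hardy's inequality there. Also $q(\omega)=\sum_Jq(\omega_J)$.

Suppose first that $\mu_i/\phi_i\ge L$ on $J$ for some $i$. The operator $K_i$ has norm at most $1/L$ on forms supported in $\overline J$. So (2.3) gives $q(\omega_J)\ge2\lambda\|\omega_J\|^2$.

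Otherwise $\|D\|\le kL$ on $J$. By (3.3), Lemma 3 applies to $a_e$ with weight $w_e$, and to $w_eb_e$ with weight $w_e^{-1}$. Impose the further linear conditions $\ell(a_e)=\ell(w_eb_e)=0$ on $J$. Then

$$
\|\omega_J\|\le|J|\big(q(\omega_J)^{1/2}+\sqrt2\,kL\|\omega_J\|\big)
\le\frac{q(\omega_J)^{1/2}}{3L}+\frac12\|\omega_J\|.
$$

Again $q(\omega_J)\ge2\lambda\|\omega_J\|^2$.

We have imposed at most $C(1+|I|L)$ linear conditions in all. The min–max principle proves (3.2). In particular, $\Theta_M(1)<\infty$.

**The ends carry no spectral mass.** For small $\delta$, let $M_\delta$ be the union of the two end cylinders of length $\delta$. By (3.2), $\Theta_{M_\delta}(1)\le C\delta$.

Choose cutoffs $\chi_1(\rho),\chi_2(\rho)$ with $\chi_1^2+\chi_2^2=1$, where $\chi_2\in C_c^\infty(I)$ and $\chi_1$ is supported within $\delta/2$ of the ends. Then $\chi_1$ is supported in the core of an isometric patch between $M$ and $M_\delta$. For every $L\ge1$, Lemma 4 gives

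$$
\Theta_M(\chi_1)\le C(L^{n/2}\delta+L^{-1}),
$$

with $C$ independent of $\delta$ and $L$.

The cutoff $\chi_2$ is supported in the core of a patch between $M$ and the unwarped product $I\times\prod N_i$. The interval $I$ is Weyl, since its Laplacians are the Dirichlet and Neumann ones. The product is then Weyl by case 1. As in case 3, Lemma 4 gives $\Theta_M(\chi_2\eta_l)\to0$ for fixed $\delta$. Hence

$$
\limsup_l\Theta_M(\eta_l)\le C(L^{n/2}\delta+L^{-1}).
$$

Let $\delta\to0$ and then $L\to\infty$. This proves (3.1) and completes the proof of Theorem B. $\square$

## 4. Consequences and optimality

*Proof of Theorem A.* We show by induction on the depth that $M$ is Weyl. Points and bounded intervals are Weyl. By the induction hypothesis and cases 4 and 1 of Theorem B, each manifold (1.1) is Weyl.

In each chart, take products of smooth bump functions of the coordinates $y_j$ and $\rho_i$, equal to one near zero. They have bounded differential and compact support in the stratified chart. They provide a patch, and a cutoff $\theta$ that is supported in its core and equals one near the centre.

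By compactness of $\overline M$, finitely many such cutoffs satisfy $\sum\theta_j^2\ge1$. Apply case 3 with $\chi_j=\theta_j/(\sum_l\theta_l^2)^{1/2}$. $\square$

**Corollary 5.** *Let $\mathcal T$ be the Teichmüller space of a closed surface of genus at least two. Let $\Gamma$ be a torsion-free subgroup of finite index in the mapping class group. Then $\mathcal T/\Gamma$, with the Weil–Petersson metric, is Weyl.*

*Proof.* The Deligne–Mumford compactification has orbifold charts of the form (polydisc) $\times$ (ball), with boundary divisor $z_1\cdots z_k=0$. The local group can be taken to act unitarily, permuting and rotating $z_1,\dots,z_k$. By Masur [Ma] (see also [JMMV]), the metric in such a chart is comparable to

$$
\sum_{i\le k}\frac{|dz_i|^2}{|z_i|^2\,\big|\log|z_i|\big|^3}+\sum_{i>k}|dz_i|^2 .
$$

With $\rho_i=|\log|z_i||^{-1/2}$, the $i$-th singular term is $4\,d\rho_i^2+\rho_i^6d\theta_i^2$.

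Every connected finite cover of the complement of the divisor is dominated by a cover $z_i=w_i^p$ $(i\le k)$. Such a cover preserves the form of the metric up to quasi-isometry. By Theorem B, the part of $\mathcal T/\Gamma$ over each chart is therefore Weyl. Glue these parts by case 3, using invariant products of radial bump functions. $\square$

**Proposition 6.** *Let $n\ge2$, and let $\epsilon(\lambda)>0$ tend to zero as $\lambda\to\infty$. There is a smooth metric on $M=\mathbb T^n\setminus\{p\}$, uniformly comparable to the flat metric and hence adapted of conic type, such that*

$$
\limsup_{\lambda\to\infty}\frac{\mathcal N_0(\lambda)-c_n\operatorname{vol}(M)\lambda^{n/2}}{\epsilon(\lambda)\lambda^{n/2}}=\infty .
$$

*Proof.* Choose a metric on the unit cube, Euclidean near the boundary, whose volume $v$ and first Dirichlet eigenvalue $\lambda_*$ satisfy $c_nv\lambda_*^{n/2}\le\frac12$. Cheeger's dumbbell construction gives one: attach a fixed sphere by a sufficiently thin neck.

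Take disjoint closed cubes $Q_j\subset M$ converging to $p$, with sides $\ell_j$, such that $V_j=v\ell_j^n$ satisfies $\sum_{i>j}V_i\le V_j/2$. Tile $Q_j$ by $k_j^n$ rescaled copies of the chosen cube, and keep the flat metric elsewhere. The resulting metric is uniformly comparable to the flat one, and $Q_j$ has volume $V_j$, whatever the integers $k_j$ are.

Put $\lambda_j=\lambda_*(k_j/\ell_j)^2$. The tiles of $Q_j$ supply

$$
k_j^n\ge2c_nV_j\lambda_j^{n/2}
$$

Dirichlet eigenvalues equal to $\lambda_j$.

The open set $M\setminus\bigcup_{i\ge j}Q_i$ has volume at least $\operatorname{vol}M-\frac32V_j$. Its metric does not depend on $k_i$ for $i\ge j$. Apply the classical Weyl law to a large smooth relatively compact subdomain. For large $k_j$, it supplies at least $c_n(\operatorname{vol}M-\frac74V_j)\lambda_j^{n/2}$ Dirichlet eigenvalues $\le\lambda_j$.

By Dirichlet bracketing,

$$
\mathcal N_0(\lambda_j)\ge c_n(\operatorname{vol}M+V_j/4)\lambda_j^{n/2}.
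$$

Choose the $k_j$ successively, so large that also $\lambda_j\ge j$ and $\epsilon(\lambda_j)\le V_j/j$. $\square$

## 5. Proof of Theorem C

Since $df$ is bounded, $q_{sf}$ and $q_0$ have the same domain and equivalent graph norms. By Theorem A, $\Delta_{sf}$ has discrete spectrum. Since $\widehat M$ is compact, $f$ is bounded, so multiplication by $e^{sf}$ identifies the cohomologies of $d_{sf}$ and $d$.

Throughout this section, $s$ is large and constants are independent of $s$.

### 5.1. A substitute for the Bochner formula

The next lemma avoids integration by parts at the singular set.

**Lemma 7.** *Let $X$ be a complete vector field with $\mathcal L_Xg$ bounded, and let $\omega\in\operatorname{Dom}q_{sF}$. Suppose $|X|$ and $|dF|$ are bounded on the support of a cutoff that equals one on $\operatorname{supp}\omega$. Then*

$$
s\int(XF)|\omega|^2\le\sqrt2\,\big\||X|\omega\big\|\,q_{sF}(\omega)^{1/2}+C\|\omega\|^2,
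$$

*where $C$ depends only on the dimension and $\sup|\mathcal L_Xg|$.*

*Proof.* Using the cutoff, one sees that $\omega\in\operatorname{Dom}q_0$. The flow $\varphi_t$ of $X$ induces a strongly continuous group on $L^2$ forms, with $\|\varphi_t^*\|\le e^{C|t|}$. Cartan's formula gives

$$
\varphi_t^*\omega-\omega=dH_t\omega+H_td\omega,\qquad H_t=\int_0^t\varphi_\tau^*\iota_X\,d\tau .
$$

This holds as distributions, by local smoothing. In particular, $H_t\omega$ lies in the maximal domain of $d$.

Pair the identity with $\omega$. The left side is then at most $(e^{C|t|}-1)\|\omega\|^2$. Dividing by $t$ and letting $t\to0$ from both sides gives

$$
\big|\langle\iota_X\omega,d^*\omega\rangle+\langle\iota_Xd\omega,\omega\rangle\big|\le C\|\omega\|^2 .
$$

Replacing $d$ by $d_{sF}$ adds exactly $s\int(XF)|\omega|^2$ to the expression inside the absolute value. The Cauchy–Schwarz inequality finishes the proof. $\square$

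On a model, $|d\rho|\le|\operatorname{Hess}F|$ wherever $\rho>0$. Apply Lemma 7 with $X=\nabla F$ to $\theta(\rho/R)\omega$, where $\theta$ is a bump function equal to one near zero. Use Young's inequality and (2.1), and let $R\to\infty$. We obtain

$$
s^2\|\rho\omega\|^2\le2q_{sF}(\omega)+Cs\|\omega\|^2\qquad(\omega\in\operatorname{Dom}q_{sF}).\tag{5.1}
$$

For $S\subset\widehat M$, let $\|\omega\|_S$ be the $L^2$ norm over $S\cap M$.

**Lemma 8.** *For compact $S\subset\widehat M\setminus\Sigma$, $j\ge1$ and $\omega\in\operatorname{Dom}q_{sf}$,*

$$
\|\omega\|_S^2\le C_js^{-2}q_{sf}(\omega)+C_js^{-2j}\|\omega\|^2 .
$$

*Proof.* Let $x$ be regular, and put $M'=(M\cap O,g')$ as in the definition. Choose a cutoff $\psi$ that equals one near $x$ and is supported in a compact neighbourhood of $x$ in $O$ on which $Xf\ge1$. It defines a patch between $M$ and $M'$.

Let $\kappa>0$ and $\alpha\in\operatorname{ran}P'(\kappa s^2)$. Lemma 7 on $M'$ and (2.1) give

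$$
cs^2\|\psi\alpha\|^2\le q'_{sf}(\psi\alpha)\le(2\kappa s^2+C)\|\alpha\|^2 .
$$

Thus $\|P'(\kappa s^2)\psi\|^2=\|\psi P'(\kappa s^2)\|^2\le3\kappa/c$ for large $s$. If $\omega$ is supported in the core, Lemma 1 yields

$$
\|\omega\|^2\le C\kappa\|\omega\|^2+C\kappa^{-1}s^{-2}q_{sf}(\omega).
$$

Fixing $\kappa$ small, we get $\|\omega\|^2\le Cs^{-2}q_{sf}(\omega)$ for forms supported near $x$.

Now let $S'\subset\widehat M\setminus\Sigma$ be a compact neighbourhood of $S$. Choose finitely many cutoffs, each supported in $S'$ and in one of these cores, whose squares sum to at least one on $S$. By (2.1),

$$
\|\omega\|_S^2\le Cs^{-2}\big(q_{sf}(\omega)+\|\omega\|_{S'}^2\big)
$$

for all $\omega\in\operatorname{Dom}q_{sf}$. Iterate this $j$ times. $\square$

### 5.2. The model operator

Fix a cutoff $\chi=\chi(\rho)$ that equals one for $\rho\le\varepsilon/4$ and zero for $\rho\ge\varepsilon/2$. By properness of $\rho$, it is supported in the core of a patch between $M$ and $E$. Write $\mathcal H_s=\ker\Delta_{sF}$ on $E$.

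**Lemma 9.** *The dimensions $\dim\mathcal H_s^r$ are finite and equal to $\nu^r$. For some $\gamma\le1$, the nonzero spectrum of $\Delta_{sF}$ lies in $[cs^\gamma,\infty)$. For some $\kappa>0$,*

$$
\|\omega\|_{\{\rho\ge\varepsilon/4\}}\le e^{-\kappa s}\|\omega\|\qquad(\omega\in\mathcal H_s).\tag{5.2}
$$

*Proof.* Apply Lemma 1, from $E$ to $M$, to $\chi\omega$. Estimate $(1-\chi)\omega$ by (5.1). This gives

$$
\|\omega\|^2\le C\|P_M(\Lambda)\chi\omega\|_M^2+C(\Lambda^{-1}+s^{-2})q_{sF}(\omega)+C(\Lambda^{-1}+s^{-1})\|\omega\|^2 .
$$

Fix $s=s_0$ and $\Lambda$ large. Since $P_M(\Lambda)$ has finite rank, $q_{s_0F}$ has a positive lower bound on a subspace of finite codimension. Hence $\mathcal H_{s_0}$ is finite-dimensional and $d_{s_0F}$ has closed range.

Let $\delta_\tau$ be the flow of $Z$. Then $\delta_\tau^*F=e^{2\tau}F$ and $\|\delta_{\pm\tau}^*\|\le e^{C|\tau|}$. So $\delta_\tau^*$ is an isomorphism from the complex $d_{s_0F}$ to the complex $d_{sF}$, where $s=s_0e^{2\tau}$. The range is therefore closed for all $s>0$, and the cohomology is independent of $s$.

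The bottom of the nonzero spectrum equals

$$
\inf_{\alpha\notin\ker d_{sF}}\frac{\|d_{sF}\alpha\|^2}{\operatorname{dist}(\alpha,\ker d_{sF})^2}.
$$

The isomorphism changes this by a factor of at most $e^{4C|\tau|}$. This gives the lower bound by a power of $s$.

For (5.2) we use an Agmon estimate, as in [HS]. Let $\theta(\rho)$ be a cutoff that equals zero for $\rho\le\varepsilon/8$ and one for $\rho\ge\varepsilon/4$. For $\omega\in\mathcal H_s$, put

$$
A=\|e^{\kappa s\theta}\omega\|^2_{\{\rho\ge\varepsilon/8\}}.
$$

Applying (5.1) and (2.1) to $e^{\kappa s\theta}\omega$ gives

$$
s^2(\varepsilon/8)^2A\le C\kappa^2s^2A+Cs(A+\|\omega\|^2).
$$

For small $\kappa$ and large $s$, this implies $A\le\|\omega\|^2$. $\square$

### 5.3. Proof of (a)

Let $\gamma\le1$ be any exponent for which Lemma 9 holds.

Let $\omega\in\operatorname{Dom}q_{sf}$ have degree $r$, and suppose $\chi\omega\perp\mathcal H_s^r$ in $L^2\Omega(E)$. This imposes $\nu^r$ linear conditions. Put $S=\widehat M\setminus\{\rho<\varepsilon/4\}$. Lemma 1, with $\Lambda=cs^\gamma/2$, and (2.1) give

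$$
\|\omega\|^2\le\|\chi\omega\|^2+\|\omega\|_S^2
\le Cs^{-\gamma}q_{sf}(\omega)+C(1+s^{-\gamma})\|\omega\|_S^2 .
$$

Lemma 8, with $2j>|\gamma|$, now gives $q_{sf}(\omega)\ge c's^\gamma\|\omega\|^2$. So at most $\nu^r$ eigenvalues lie below $c's^\gamma$.

Conversely, let $\omega\in\mathcal H_s^r$. By (5.2) and (2.1),

$$
\|\chi\omega\|\ge\tfrac12\|\omega\|,\qquad q_{sF}(\chi\omega)\le Ce^{-2\kappa s}\|\omega\|^2 .
$$

Apply Lemma 1 from $E$ to $M$, with $\Lambda=e^{-\kappa s}$. It shows that $\omega\mapsto P_M(e^{-\kappa s})\chi\omega$ is injective on $\mathcal H_s^r$. So at least $\nu^r$ eigenvalues lie in $[0,e^{-\kappa s}]$.

The range of $P_M(e^{-\kappa s})$ is thus a complex of dimension $\nu^r$ in degree $r$, with Betti numbers $\beta^r(M)$. The polynomial identity follows: the coefficients of $Q$ are the ranks of its differentials. $\square$

### 5.4. Proof of (b) and (c)

By §5.3, it suffices to compute the kernel and the gap of a product model, and then to prove the upper bound in (c).

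**Reduction to the factors.** Suppose that every factor has finite-dimensional kernel and nonzero spectrum in $[\Lambda,\infty)$. Let $P_i$ be its kernel projection and $K_i$ the corresponding homotopy (2.2). Put

$$
P=P_1\cdots P_k,\qquad K=K_1+P_1K_2+\dots+P_1\cdots P_{k-1}K_k .
$$

By Lemma 2, $d_{sF}K+Kd_{sF}=1-P$ and $Pd_{sF}=d_{sF}P=0$. By (2.3), the kernel on the product is the tensor product of the kernels, and the nonzero spectrum is at least $\Lambda/(2k^2)$.

On $B$ the function is zero, and Theorem A gives a gap independent of $s$. On $\mathbb R$ with $F=\pm x^2/2$, the harmonic oscillator has gap $2s$. Its kernel is one-dimensional, in degree $0$ for the plus sign and degree $1$ for the minus sign.

It remains to treat $\mathbb R_+\times N$, with metric $d\rho^2+\rho^{2u}g_N$ and $F=\sigma\rho^2/2$. Put $m=\dim N$. This factor is itself a model, so (5.1) applies. By Lemma 2, the projection $\Pi$ onto the harmonic forms of $N$ reduces $d_{sF}$.

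**The range of $\Pi$.** Each harmonic $r$-form on $N$ gives a two-term complex in degrees $r,r+1$. Its differential is the maximal operator

$$
T_s=\partial_\rho+\sigma s\rho\quad\text{on }L^2(\mathbb R_+,\rho^p\,d\rho),\qquad p=(m-2r)u .
$$

By (5.1), the graph norm of $T_1$ controls $\|\rho y\|$, and hence $\|y'\|$. The first bound makes the mass on $(R,\infty)$ small for large $R$. Apply Lemma 3 on a fine subdivision of $(0,R)$. We get $\|y\|\le C\|T_1y\|$ on a subspace of finite codimension, so $T_1$ has closed range. By scaling, $T_s$ is unitarily equivalent to $\sqrt s\,T_1$. The gap is therefore $cs$.

The kernel of $T_s$ can only be spanned by $e^{-\sigma s\rho^2/2}$. This is square integrable exactly when $\sigma=1$ and $p>-1$.

The kernel of $T_s^*$ can only be spanned by $b=\rho^{-p}e^{\sigma s\rho^2/2}$. This is square integrable exactly when $\sigma=-1$ and $p<1$. In that case, for $y\in\operatorname{Dom}T_s$,

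$$
\langle T_sy,b\rangle=\int_0^\infty(ye^{-s\rho^2/2})'\,d\rho=-y(0+).
$$

Both endpoint limits exist because the integrand is integrable. The limit at infinity vanishes because $y\in L^2(\rho^p\,d\rho)$. Finally, $y(0+)$ vanishes for all $y$ in the domain exactly when $p\le-1$.

This gives the factors in (b) for the maximal extension. The Hodge star replaces $\sigma$ by $-\sigma$ and $p$ by $-p$, which gives those for the minimal extension.

**The kernel of $\Pi$.** This space is zero if $m=0$. Otherwise put $\gamma=\min(1,u)$.

By Theorem A, $K=d_N^*\Delta_N^{-1}(1-\Pi)$ is bounded on $N$. It lowers degree by one, so on the slice at $\rho$ its norm is at most $C\rho^u$. Lemma 2 and (2.3) give

$$
\|\alpha\|^2\le C\|\rho^u\alpha\|\,q_{sF}(\alpha)^{1/2}\tag{5.3}
$$

for $\alpha\in\ker\Pi\cap\operatorname{Dom}q_{sF}$ supported in $\{\rho\le2\}$.

Let $\omega\in\ker\Pi$ satisfy $\|\omega\|=1$ and $q_{sF}(\omega)\le s$. By (5.1), $\|\rho\omega\|\le Cs^{-1/2}$. Put $\alpha=\theta(\rho)\omega$, where the cutoff $\theta$ equals one on $[0,1]$ and zero on $[2,\infty)$. Then $\|\alpha\|\ge\frac12$, and Hölder's inequality gives

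$$
\|\rho^u\alpha\|\le C\|\rho^\gamma\omega\|\le C\|\rho\omega\|^\gamma\le Cs^{-\gamma/2}.
$$

By (5.3) and (2.1), $cs^\gamma\le q_{sF}(\alpha)\le2q_{sF}(\omega)+C$. Hence the spectrum on $\ker\Pi$ is at least $c's^\gamma$. This proves (b) and the lower bound in (c).

**Sharpness.** Suppose that $u_i=\gamma<1$ and $n_i\ge1$ in a model with $F\ge0$. Let $v$ be an eigenfunction on $N_i$ with eigenvalue $\mu^2>0$. On that model, $ve^{-sF}$ is orthogonal to $\mathcal H_s^0$. Its Rayleigh quotient is

$$
\mu^2\,\frac{\int_0^\infty\rho^{(n_i-2)\gamma}e^{-s\rho^2}\,d\rho}{\int_0^\infty\rho^{n_i\gamma}e^{-s\rho^2}\,d\rho}=Cs^\gamma .
$$

The numerator converges because $(n_i-2)\gamma\ge-\gamma>-1$.

Thus $q_{sF}(\omega)\le Cs^\gamma\|\omega\|^2$ on the $(\nu^0+1)$-dimensional space $\mathcal H_s^0\oplus\mathbb R\,ve^{-sF}$. By (5.1) and (2.1), multiplication by $\chi$ is injective on this space and preserves the bound up to a constant.

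On functions, the form domain and the Rayleigh quotient are invariant under quasi-isometry, the latter up to constants. Transfer this test space to $M$ and apply the min–max principle. This proves the upper bound in (c). $\square$
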